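\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\length}{length}
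\DeclareMathOperator{\ev}{ev}

\title[Sharp injectivity bound for $n+k$ powers]{The sharp injectivity bound for ideals generated by $n+k$ powers of general linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the quotient of a polynomial ring in $n$ variables by the $a$th powers of $n+k$ general linear forms. For every $k\ge1$, every $n$ that is large in terms of $k$, and every $a\ge2$, we prove that multiplication by a general linear form into degree $d$ is injective when $3d\le(n+1)(a-1)+1$. In the next degree it is neither injective nor surjective. Thus the first failure of WLP does not depend on $k$; it was previously known for $k=1$. We also find the exact degree through which these algebras have the Hilbert function predicted by Fr\"oberg.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $P_n=\F[x_1,\dots,x_n]$ is a polynomial ring over a field of characteristic zero. A standard graded Artinian algebra $R$ has the \emph{Weak Lefschetz Property} (WLP) if, for a general linear form $L$, all the maps $\times L:R_{d-1}\to R_d$ have maximal rank. Monomial complete intersections have this property by Stanley \cite{St}. We study the ideals
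\[
I_{n,k,a}=(\ell_1^a,\dots,\ell_{n+k}^a)\subseteq P_n,
\]
where the $\ell_i$ are general linear forms, and we ask for the first degree in which $\times L$ is not injective on $P_n/I_{n,k,a}$.

The case $k=1$ is well understood. Boij and Lundqvist \cite{BL23} showed that WLP fails outside a short list of cases. Booth, Singh and Vraciu \cite{BSV} proved injectivity into degree $d$ for $n\ge\lceil\frac{2d}{a-1}\rceil+\frac{2d-1}{a-1}$. They improved this to $n\ge 3d-2$ for squares, where they also proved sharpness, and to $n\ge\frac{3d-3}{2}$ for cubes. Injectivity for squares follows from \cite{CLN} as well. Recently Boij and Lundqvist \cite{BL26} derived the Hilbert series of $P_n/I_{n,2,a}$ from a formula of Laface, Postinghel and Santana S\'anchez \cite{LPS}. This gives the sharp bound for $k=1$ and all $a$.

That formula applies because $n+2$ general points of $\PP^{n-1}$ lie on a rational normal curve, which is false for more points. For arbitrary $k$, the sufficient condition of Brambilla, Dumitrescu and Postinghel \cite{BDP}, which continues work of Chandler \cite{Ch}, reaches degrees of about $n(a-1)/(k+2)$. Our main result is that the extra generators cost nothing.

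\begin{theorem}\label{main}
For every $k\ge1$ there is an integer $n_0(k)$ with the following property. If $n\ge n_0(k)$ and $a\ge2$, then multiplication by a general linear form from $(P_n/I_{n,k,a})_{d-1}$ to $(P_n/I_{n,k,a})_d$ is injective whenever
\[
3d\le(n+1)(a-1)+1,\qquad\text{that is,}\qquad n\ge\frac{3d-1}{a-1}-1 .
\]
For the least $d$ that violates this inequality, the map is neither injective nor surjective.
\end{theorem}

The number $n_0(k)$ does not depend on $a$, but the proof does not give its value. Some hypothesis of this kind is necessary: for fixed $n\ge4$ and $a$ and for large $k$, the ideal contains all forms of degree $a$, so injectivity fails at $d=a$.

The injectivity is a statement about syzygies. Write $H_1(f_1,\dots,f_r)$ for the first Koszul homology of forms in $P_n$, and put
\[
T(n,a)=\left\lfloor\frac{(n+2)(a-1)+1}{3}\right\rfloor .
\]

\begin{theorem}\label{koszul}
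Let $k\ge2$ and let $n$ be large in terms of $k$. Then $H_1(\ell_1^a,\dots,\ell_{n+k}^a)_d=0$ for all $a\ge2$ and all $d\le T(n,a)$.
\end{theorem}

Fr\"oberg \cite{Fr} conjectured that the quotient by $n+k$ general forms of degree $a$ has Hilbert series $(1-t^a)^{n+k}/(1-t)^n$, cut off at the first non-positive coefficient; see \cite{BDL} for recent progress. Iarrobino \cite{Ia} predicted the same series for powers of linear forms when $k\ge4$, with a few exceptions. In \cite{BL26} this is disproved for large $n$ by means of a non-Koszul syzygy of degree $T(n,a)+1$. Theorem \ref{koszul} shows that there is no earlier one. It also proves Fr\"oberg's conjecture for $n+k$ forms and large $n$ through degree $T(n,a)$ (Corollary \ref{froberg}). We pass between these statements as follows.

\begin{obs}\label{les}
Let $f=(f_1,\dots,f_r)$ be forms of positive degree, $f'=(f_1,\dots,f_{r-1})$ and $e=\deg f_r$. If $H_1(f)$ vanishes in degrees at most $T$, then so does $H_1(f')$, and multiplication by $f_r$ on $P_n/(f')$ is injective into degrees at most $T$.
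\end{obs}

\begin{proof}
Use induction on $d$ and the exact sequence
\begin{equation}\label{sequence}
H_1(f')_{d-e}\to H_1(f')_d\to H_1(f)_d\to(P_n/(f'))_{d-e}\xrightarrow{f_r}(P_n/(f'))_d.\qedhere
\end{equation}
\end{proof}

Besides Kawamata--Viehweg vanishing \cite[Theorem 9.1.18]{Laz}, we use three published results. The ground field in each is algebraically closed of characteristic zero.

\begin{fact}[\cite{MR}; for several polarizations, {\cite[Corollary 5.4]{Langer}}]\label{restriction}
Let $A_1,\dots,A_r$ be ample divisors on a smooth projective variety of dimension $r+1\ge2$. A torsion-free sheaf that is slope semistable for $A_1\cdots A_r$ restricts to a semistable bundle on a general complete intersection of suitable very ample multiples of $A_1,\dots,A_r$.
\end{fact}

\begin{fact}[\cite{Fa}]\label{faltings}
For a semistable bundle $\cE$ on a smooth projective curve, there is a nonzero vector bundle $F$ with $H^0(\cE\otimes F)=H^1(\cE\otimes F)=0$.
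\end{fact}

\begin{fact}[{\cite[Section 2]{JM}}]\label{jm}
Let $(\mathfrak a_r)$ be a graded sequence of ideals on a smooth variety, nonzero for large $r$. Then
\[
\lim_{r\to\infty} r\cdot\lct(\mathfrak a_r)=\inf_Z\frac{A(Z)}{\inf_r\frac1r\ord_Z\mathfrak a_r},
\]
where $\lct$ is the log canonical threshold, $Z$ runs over the prime divisors over the variety, and $A(Z)$ is the log discrepancy.
\end{fact}

Section 2 reduces Theorem \ref{koszul} to finding elements of inverse systems that vanish to small order along a given arc. Section 3 constructs such elements from rank two sheaves on a blow-up of $\PP^{k-1}$. The resulting estimate misses the sharp one by a constant, and Section 4 constructs the elements that remove this loss. Section 5 proves injectivity, and Section 6 proves its failure in the next degree.

Several of the ideas are borrowed. Inverse systems appear as invariants of Nagata's action in \cite{Mu,SX}. The use of rank two sheaves on the Gale dual configuration is due to Mukai \cite{Mu}, and it is developed for $k=3$ in \cite{ACKM}. Sections obtained by restricting sheaves to curves go back to Le Potier and Li (see \cite[Chapter 8]{HL}), and the modifications in Section 3 are those of Langton \cite{Langton}.

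\section{A criterion for the vanishing of Koszul homology}

Our assertions concern generic ranks of matrices defined over $\Q$. We may therefore take $\F=\C$ and work with algebraically independent coefficients.

\begin{notation}
Fix $k\ge2$ and put $N=n+k$. ``Large'' always means larger than a constant that depends only on $k$.
\begin{enumerate}[itemsep=4pt]
\item $V=\C^k$, and $p_1,\dots,p_N\in V$ have coordinates that are algebraically independent over $\Q$. Put $h_j=\binom{j+k-1}{k-1}$. Any set of at most $h_j$ of the $p_i$ imposes independent conditions on forms of degree $j$, over any extension of $\C$.
\item $\cP=(\PP^1)^N$, with coordinates $u_i=\xi_i/\zeta_i$. The group $G=V^*\rtimes\C^*$ acts on $\cP$ by $u_i\mapsto cu_i+y(p_i)$, where $y\in V^*$ and $c\in\C^*$.
\item A \emph{class} is a vector $D=(d;m_1,\dots,m_N)\in\Q^{N+1}$, written $(d;m^N)$ if all $m_i$ equal $m$. We set
\[
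S=\textstyle\sum m_i,\qquad \delta=S-2d,\qquad \nu=\nu(D)=3d-S .
\]
For integral $D$, let $\cR(D)$ be the space of $V^*$-invariant forms of degree $d$ in $u_1,\dots,u_N$ that have degree at most $m_i$ in $u_i$. We regard them as sections of $\cO_\cP(m_1,\dots,m_N)$.
\item An \emph{arc} is a point $u\in\cP(\Lambda)$, where $\Lambda=K[[t]]$ and $K\supseteq\C$ is algebraically closed. We take $\xi_i,\zeta_i\in\Lambda$ not both divisible by $t$, and a bar denotes reduction modulo $t$. Put
\[
\ord_u\|D\|=\inf\{\tfrac1r\ord_t\Phi(u): r>0,\ rD\text{ integral},\ \Phi\in\cR(rD)\}.
\]
This is subadditive in $D$, because invariants can be multiplied.
\end{enumerate}
\end{notation}

Let $\lambda_\alpha=\sum_ip_{i\alpha}X_i$ for $1\le\alpha\le k$. We identify $P_n$ with $\C[X_1,\dots,X_N]/(\lambda_1,\dots,\lambda_k)$ and $\ell_i$ with the image of $X_i$. With $B=\C[X]/(X_1^a,\dots,X_N^a)$, computing $\operatorname{Tor}_1^{\C[X]}(B,P_n)$ in two ways gives
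\begin{equation}\label{tor}
H_1(\ell_1^a,\dots,\ell_N^a)\cong H_1(\lambda_1,\dots,\lambda_k;B).
\end{equation}
Let $X_i$ act as $\partial/\partial u_i$. Then the dual $B^*$ is the space of polynomials of degree less than $a$ in each $u_i$, and the $\lambda_\alpha$ are the vector fields of the action of $V^*$. In particular $\cR(d;(a-1)^N)$ is dual to $(P_n/I_{n,k,a})_d$.

\begin{lemma}\label{nonzero}
If $N$ is large, then $\cR(d;m^N)\ne0$ for all integers $m\ge1$ and $0\le d\le\frac9{20}Nm$.
\end{lemma}

\begin{proof}
Choose $j$ with $h_j>\frac9{20}(h_j+h_{j+1})$. For a set of $h_j+h_{j+1}$ indices, take the determinant of $(g,f)\mapsto(f(p_i)-u_ig(p_i))_i$, where $g$ and $f$ are forms of degrees $j$ and $j+1$. It is multilinear of degree $h_j$, nonzero by Laplace expansion, and invariant by column operations. Multiply these determinants over as many disjoint sets as possible and take the $m$th power. For large $N$, this shows that $P_n/I_{n,k,m+1}$ is nonzero in some degree at least $\frac9{20}Nm$, and hence in all smaller degrees.
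\end{proof}

For an integer $1\le\tau<n/2$, let $U_\tau\subseteq\cP$ consist of those $u$ that have at most $\tau$ infinite coordinates and for which no $y\in V^*$ satisfies $u_i=y(p_i)$ for $N-\tau$ indices. This set is open, since all but $k-1$ of the $y(p_i)$ tend to infinity when $y$ does so along an arc. Its complement has codimension at least two.

\begin{lemma}\label{quotient}
The group $G$ acts freely on $U_\tau$, and $\mathcal X_\tau=U_\tau/G$ is a smooth proper algebraic space.
\end{lemma}

\begin{proof}
Suppose that $(y,c)$ fixes $u$. If $c\ne1$, then $u$ agrees with $y/(1-c)$ in all finite coordinates, which is excluded. So $c=1$, and then $y=0$. It remains to check the valuative criteria.

Let $u$ and $u'=cu+y$ be arcs in $U_\tau$, with $c$ and $y$ defined over $K((t))$. By symmetry assume $\ord c\ge0$. Both $\bar u_i$ and $\bar u_i'$ are finite for at least $N-2\tau>k$ indices, so $y$ is defined over $\Lambda$. If $\ord c>0$, then $\bar u'_i=\bar y(p_i)$ whenever $\bar u_i$ is finite, which is excluded. Hence $(y,c)\in G(\Lambda)$.

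Now let $u\in U_\tau(K((t)))$. For $y$ over $K((t))$, let $s(y)$ be the $(N-\tau)$th largest of the numbers $\ord(u_i-y(p_i))$. For any $N-\tau$ finite coordinates, some complex linear form in these coordinates vanishes on $V^*$ but not on $u$. So $s(y)$ is bounded above. If $y$ maximizes it, then $t^{-s(y)}(u-y)$ is an arc in $U_\tau$.
\end{proof}

An integral class $D$ defines a line bundle $\cO(D)$ on $\mathcal X_\tau$. Its local sections are the $V^*$-invariant sections of $\cO_\cP(m_1,\dots,m_N)$ of weight $d$, and its global sections form $\cR(D)$. The space $\mathcal X_1$ is the blow-up of $\PP(\C^N/V^*)=\PP^{n-1}$ at the $N$ coordinate points, with exceptional divisors $u_i=\infty$. There $\cO(D)$ is the bundle of forms of degree $d$ with multiplicities $d-m_i$. All the $\mathcal X_\tau$ agree in codimension one, so their canonical class is $(-n;(-2)^N)$.

Let $Z$ be a prime divisor over $U_\tau$. In its local ring choose a uniformizer $t$ and lifts $z_1,\dots,z_{N-1}$ of a transcendence basis of the residue field. The local ring embeds in $K[[t]]$, where $K$ is the algebraic closure of $\C(z_1,\dots,z_{N-1})$. We call the resulting arc $u$ \emph{divisorial}. Let $\cD$ be the free $\Lambda$-module on the derivations $t\partial/\partial t$ and $\partial/\partial z_j$. Its elements preserve every ideal $t^s\Lambda$. Put
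\[
\cC=\operatorname{coker}\big(\cD\to\Lambda^N,\quad\partial\mapsto(\zeta_i\partial\xi_i-\xi_i\partial\zeta_i)_i\big).
\]
Up to a unit, the determinant of this map is $t$ times the Jacobian of $u$. Hence $\length\cC=A(Z)$.

\begin{prop}\label{criterion}
Let $N$ be large, $m=a-1\ge1$, $d\ge a$, and $d+n\le\frac49N(m+2)$. Put $D'=(d+n;(m+2)^N)$ and $\tau=\lfloor\frac{d+n}{m+2}\rfloor$. Suppose there is $\epsilon>0$ such that
\[
\length\cC\ge(1+\epsilon)\ord_u\|D'\|
\]
for every divisorial arc $u$ in $U_\tau$. Then $H_1(\ell_1^a,\dots,\ell_N^a)_d=0$.
\end{prop}

\begin{proof}
We have $1\le\tau<n/2$. On $\mathcal X=\mathcal X_\tau$, the class $D=(d;m^N)$ equals $K_{\mathcal X}+D'$. By Lemma \ref{nonzero}, $\cR(rD'-(1;1^N))\neq0$ for $r\gg0$, so $|rD'|$ defines a birational map. By Fact \ref{jm} we may also assume that its base ideal has log canonical threshold greater than $1/r$ on $U_\tau$, and hence on $\mathcal X$.

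By Chow's lemma and resolution of singularities there is a birational morphism $\pi:\mathcal X'\to\mathcal X$, with $\mathcal X'$ smooth and projective, such that the moving part of $\pi^*|rD'|$ is free and the fixed part $\Delta$ has simple normal crossing support. Kawamata--Viehweg vanishing gives
\[
H^1\big(\mathcal X',\pi^*D+K_{\mathcal X'/\mathcal X}-\lfloor\Delta/r\rfloor\big)=0 .
\]
By the bound on the threshold, $K_{\mathcal X'/\mathcal X}-\lfloor\Delta/r\rfloor$ is effective and exceptional. The Leray spectral sequence now gives $H^1(\mathcal X,\cO(D))=0$.

By \eqref{tor} and duality, we must solve $\lambda_\alpha\Phi=\Phi_\alpha$ with $\Phi\in B^*_d$, given $\Phi_1,\dots,\Phi_k\in B^*_{d-1}$ such that $\lambda_\alpha\Phi_{\alpha'}=\lambda_{\alpha'}\Phi_\alpha$. Over a chart of $\mathcal X$ on which the torsor $U_\tau$ is trivial, the polynomial Poincar\'e lemma gives a solution of weight $d$. The differences of these local solutions form a cocycle with values in $\cO(D)$. So there is a solution on $U_\tau$, and it extends to $\cP$.
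\end{proof}

\section{Invariants from sheaves of rank two}

This section bounds $\ord_u\|D\|$ from above and $\length\cC$ from below, in terms of one sequence of modifications of a bundle.

\begin{notation}\label{large}
Let $k\ge3$.
\begin{enumerate}[itemsep=4pt]
\item $Y$ is the blow-up of $\PP(V)=\PP^{k-1}$ at the $p_i$, with hyperplane class $H$ and exceptional divisors $E_i$. The vector $p_i$ trivializes $\cO(H)$ on $E_i$.
\item $e$ is the least integer with $h_{e-2}\ge N$. We assume $N\ge100e^{k-2}$ and $N>4h_{11}$. This holds for large $N$, since $e=O(N^{1/(k-1)})$.
\item A class is \emph{admissible} if $0<\max m_i\le2\min m_i$ and $0<d\le\frac9{20}S$. Then $m_i\le2S/N$ and $\delta\ge S/10$.
\item A point $\bar u\in\cP(K)$ is \emph{$D$-balanced} if $\sum_{\bar u_i=\infty}m_i\le d\le\sum_{\bar u_i\ne y(p_i)}m_i$ for all linear forms $y$.
\item For $u$ over $K$ or $\Lambda$, $\cE_u\subseteq\cO_Y\oplus\cO_Y(H)$ is the rank two bundle of pairs $(g,f)$ such that $\zeta_if=\xi_ig$ on $E_i$ for all $i$.
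\end{enumerate}
\end{notation}

The ideal sheaf of any subset of the points is $(e-1)$-regular, so it is generated in degree $e-1$. By convexity $H-\sum\epsilon_iE_i$ is nef for $0\le\epsilon_i\le\frac1{e-1}$, and hence ample for $0<\epsilon_i\le\frac1e$. Intersecting with $(eH-\sum E_i)^{k-2}$ shows that every nonzero form $g$ satisfies
\begin{equation}\label{mult}
\textstyle\sum_i\mult_{p_i}g\le e^{k-2}\deg g\le\frac N{100}\deg g .
\end{equation}

Fix an admissible class $D$ and define degrees by $\deg H=\delta$ and $\deg E_i=m_i$. This is the degree against
\[
\textstyle\delta\,\big(H-\sum e^{k-3}\frac{m_i}\delta E_i\big)\big(H-\frac1e\sum E_i\big)^{k-3},
\]
which is a product of ample classes. The slope of $\cE_{\bar u}$ is $(\delta-S)/2=-d$.

Let $\cL\subseteq\cE_{\bar u}$ have rank one, with double dual $\cO(-jH+\sum\mu_iE_i)$. Its inclusion in $\cO\oplus\cO(H)$ is given by forms $(g,f)$ of degrees $j$ and $j+1$ with $\mu_i\le\min(\mult_{p_i}g,\mult_{p_i}f)$. Call the index $i$ \emph{matched} if equality holds, that is, if the inclusion does not vanish along $E_i$. A matched index satisfies $\bar\zeta_if(p_i)=\bar\xi_ig(p_i)$. The degree of $\cL$ exceeds the slope by
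\[
\beta=d-j\delta+\textstyle\sum m_i\mu_i .
\]

\begin{lemma}\label{subsheaf}
Let $\bar u$ be $D$-balanced and $\beta>0$, and let $J$ be the set of unmatched indices. Then $g\ne0$, $1\le j\le5$, and at least $N/4$ indices are matched. Moreover:
\begin{enumerate}[label=(\alph*)]
\item If $j\ge2$, then $\beta\le\nu-S/20-\sum_Jm_i$.
\item If $j=1$, then $(g,f)=(l,q)$ with $l\nmid q$. The set $I=\{i:l(p_i)=q(p_i)=0\}$ satisfies $|I|\le k-1$ and $|I\setminus J|\le k-2$. For $i\in I\setminus J$ we have $\bar u_i\ne\infty$, and
\[
\textstyle\beta\le\nu+\sum_{I\setminus J}m_i-\sum_{J\setminus I}m_i .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The saturation of $\cL$ also has $\beta>0$, and its pair is $(g,f)$ divided by the greatest common divisor. The pair $(0,1)$ gives $\beta\le\sum_{\bar u_i=\infty}m_i-d$, and a pair $(1,y)$ gives $\beta\le d-\sum_{\bar u_i\ne y(p_i)}m_i$. Both are excluded. So $g\ne0$ and $j\ge1$, and $g,f$ are coprime if $j=1$. By \eqref{mult},
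\[
\textstyle0<\beta\le d-j(\delta-S/50)-\sum_Jm_i .
\]
Since $\delta\ge S/10$ and $d-\delta=\nu$, this gives $j\le5$ and (a). It also gives $\sum_Jm_i<S/2$, so at least $N/4$ indices are matched.

In (b), a hyperplane contains at most $k-1$ of the points. If $i\in I$ is matched, then restriction to $E_i$ gives $\bar\zeta_i\,d_{p_i}q=\bar\xi_i\,l$. Hence $\bar u_i\ne\infty$, and $p_i$ lies in the radical of the nonzero quadratic form $q|_{l=0}$. This radical has dimension at most $k-2$. The bound on $\beta$ follows from its definition.
\end{proof}

Given an arc $u$, put $\cE^0=\cE_u$ on $Y_\Lambda$. If $\bar\cE^{\sigma-1}$ is semistable, stop. Otherwise choose a saturated rank one subsheaf $\cL_\sigma\subseteq\bar\cE^{\sigma-1}$ with $\beta_\sigma:=\deg\cL_\sigma+d>0$. Let $\cM_\sigma$ be the quotient and $\cE^\sigma=\ker(\cE^{\sigma-1}\to\cM_\sigma)$. We call this the \emph{process} for $(u,D)$. The exact sequence
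\[
0\to\cM_\sigma\to\bar\cE^\sigma\to\cL_\sigma\to0
\]
shows that $\bar\cE^\sigma$ is torsion-free of slope $-d$. As $\deg\cL_{\sigma+1}>-d>\deg\cM_\sigma$, the map $\cL_{\sigma+1}\to\cL_\sigma$ is injective. We may therefore identify $\cL_\sigma$ with the image of $\cE^\sigma$ in $\cE_{\bar u}$. Write $j_\sigma$ and $(g_\sigma,f_\sigma)$ for its data, and $n_\sigma$ for its number of matched indices.

\begin{prop}\label{theta}
If the process stops after $s\ge0$ steps, then there are $r>0$ and $\Phi\in\cR(rD)$ with $\ord_t\Phi(u)\le r(\beta_1+\dots+\beta_s)$.
\end{prop}

\begin{proof}
By Fact \ref{restriction} there is a smooth curve $C\subseteq Y_K$, transverse to the $E_i$, on which $\bar\cE^s$ is semistable. We may assume that it avoids the sets of codimension at least two where some $\cM_\sigma$ is not locally free. The modifications then restrict to modifications of bundles on $C_\Lambda$. By Fact \ref{faltings} there is a bundle $F$ on $C$ such that $\bar\cE^s\otimes F$ has no cohomology. The same follows for $\cE^s\otimes F$ on $C_\Lambda$.

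Define $r$ by $\operatorname{rk}F\cdot(C\cdot H)=r\delta$, so that $\operatorname{rk}F\cdot(C\cdot E_i)=rm_i$. By Riemann--Roch, $\chi(C,\cM_\sigma\otimes F)=-r\beta_\sigma$. So the cohomology of $\cE_u\otimes F$ on $C_\Lambda$ has finite length, and its Euler characteristic is $-r\sum\beta_\sigma$. The free module $H^1(C,F\oplus F(H))\otimes\Lambda$ is a quotient of $H^1(\cE_u\otimes F)$, hence zero. It follows that the map of free modules
\begin{equation}\label{det}
\big(H^0(F)\oplus H^0(F(H))\big)\otimes\Lambda\to\bigoplus_iH^0(F|_{C\cap E_i})\otimes\Lambda,\qquad(g,f)\mapsto(\zeta_if-\xi_ig)_i,
\end{equation}
is injective, with cokernel of length $r\sum\beta_\sigma$. This length is the order of its determinant.

We have $h^0(F)+h^0(F(H))=rS$ and $h^0(F(H))-h^0(F)=r\delta$, so $h^0(F)=rd$. As a polynomial, the determinant thus has degree $rd$ in the $\xi_i$ and degree $rm_i$ in $(\xi_i,\zeta_i)$. Translation by $y$ amounts to the column operation $(g,f)\mapsto(g,f-yg)$. So the determinant lies in $\cR(rD)\otimes_\C K$, and some element of $\cR(rD)$ has at most the same order.
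\end{proof}

The next result expresses that each step imposes $n_\sigma$ conditions on $u$, up to a bounded number of parameters.

\begin{prop}\label{jacobian}
Let $u$ be divisorial and let $\bar u$ be $D$-balanced. Then the process stops, say after $s$ steps. For $1\le\sigma\le s$ there are $K$-spaces $\Psi_\sigma$ of rational sections of $\cO(H)$ on $Y_K$ such that:
\begin{enumerate}[label=(\alph*)]
\item The elements of $g_\sigma^2\Psi_\sigma$ are forms of degree $2j_\sigma+1$.
\item For every $\psi\in\Psi_\sigma$ there is $\partial\in\cD$ with the following property. If $i$ is matched at step $\sigma$ and $\bar u_i\ne\infty$, then $\psi$ restricts to a constant $\psi_i$ on $E_i$, and $\partial u_i\equiv t^{\sigma-1}\psi_i\pmod{t^\sigma}$.
\item $\length(\cC/t^s\cC)\ge\sum_{\sigma=1}^s(n_\sigma-\dim\Psi_\sigma)$.
\end{enumerate}
\end{prop}

\begin{proof}
We prove (a)--(c) for the first $s\geq1$ steps, whether or not the process stops there. By (a) and Lemma \ref{subsheaf}, each term in (c) is at least $N/4-h_{11}>0$. Since $\cC$ has finite length, the process must then stop.

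Localize at the generic point of $Y_K\subseteq Y_\Lambda$. As $g_s\ne0$, the lattice $\cE^s$ contains an element $(1,\phi)$. For $\sigma\le s$, the lattice $\cE^\sigma$ contains this element and has colength $\sigma$. So it is defined by $f\equiv\phi g\pmod{t^\sigma}$. The module $\cD$ acts on $\cO$ and $\cO(H)$ through the coefficients, and every local section $(g,f)$ of $\cE^\sigma$ satisfies
\begin{equation}\label{wronskian}
g\,\partial f-f\,\partial g\equiv g^2\,\partial\phi\pmod{t^\sigma}.
\end{equation}
Put $\cD_\sigma=\{\partial\in\cD:\partial\phi\equiv0\bmod t^\sigma\}$. Let $\Psi_\sigma$ consist of the reductions of $t^{1-\sigma}\partial\phi$ for $\partial\in\cD_{\sigma-1}$. Then $\Psi_\sigma\cong\cD_{\sigma-1}/\cD_\sigma$. Below we use that divisibility of a regular function by a power of $t$ can be tested at the generic point of $Y_K$.

(a) At the generic point of a prime divisor of $Y_K$ other than the $E_i$, the pair $(g_\sigma,f_\sigma)$, dehomogenized, generates $\cL_\sigma$. Lift it to $\cE^\sigma$. The left side of \eqref{wronskian} is regular there, so $g_\sigma^2\psi$ has no pole along the divisor.

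(b) Let $i$ be matched at step $\sigma$. Lift a generator of $\cL_\sigma$ at the generic point of $E_i$ to $(g,f)\in\cE^\sigma$. Its restriction to $(E_i)_\Lambda$ is a unit times $(\zeta_i,\xi_i)$. If $\bar u_i\ne\infty$, then $g$ is a unit, $f/g\equiv\phi\pmod{t^\sigma}$, and $f/g$ restricts to $u_i$. Now apply a derivation $\partial\in\cD_{\sigma-1}$ that represents $\psi$.

(c) For the same lift, whether or not $\bar u_i$ is finite, $g\partial f-f\partial g$ restricts to a unit times $\zeta_i\partial\xi_i-\xi_i\partial\zeta_i$. By \eqref{wronskian}, this is divisible by $t^\sigma$ when $\partial\in\cD_s$. Let $w_i\le s$ be the last step at which $i$ is matched, or $0$ if there is none.The map $\cD\to\bigoplus_i\Lambda/t^{w_i}$ then kills $\cD_s$, so its image has length at most $\sum\dim\Psi_\sigma$. Its target has length at least $\sum n_\sigma$, and its cokernel is a quotient of $\cC/t^s\cC$.
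\end{proof}

\section{Invariants near a family of rational curves}

The estimates of Section 3 fall short at points with $\bar u_i=q(p_i)/l(p_i)$ for almost all $i$. Proposition \ref{block} supplies better invariants there, on a fixed number of the $p_i$.

\begin{notation}
Let $k\ge3$. Fix an integer $e_0$ so large that $N_0=3e_0^{k-2}$ satisfies $N_0\le h_{e_0-2}$ and the assumptions of Notation \ref{large}(2). In this section $N=N_0$.
\begin{enumerate}[itemsep=4pt]
\item $D_0=(N/3;1^N)$, so that $\nu(D_0)=0$.
\item $\cQ$ is the variety of pairs $(l,q)$, up to a common scalar, where $l\neq0$ is linear, $q$ is quadratic, $l\nmid q$, and no $p_i$ is a common zero. The map $\ev:\cQ\to\cP$ is given by $u_i=q(p_i)/l(p_i)$.
\item The \emph{rank} of $(l,q)$ is the rank of $q|_{l=0}$. A pair of rank one has the form $(l,\,ly+l'^2)$, and its \emph{pencil} is $W=\langle l,l'\rangle$. The closure of the image of the pairs of rank one is $\Sigma\subseteq\cP$.
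\item A pair is \emph{good} if $l(p_i)\ne0$ for all $i$ and, in the case of rank one, no nonzero member of $W$ vanishes at two of the $p_i$.
\item For an arc with all $\bar u_i$ finite, $c(u)$ is the minimum of $\ord_t\Phi(u)$ over the polynomials $\Phi\in\C[u_1,\dots,u_N]$ that vanish on $\Sigma$.
\end{enumerate}
\end{notation}

Let $\Omega\subseteq\cP$ be the set of $u$ with the following property: every nonzero pair $(l,q)$ that satisfies $\zeta_iq(p_i)=\xi_il(p_i)$ for at least $N/4$ indices belongs to $\cQ$. This set is $G$-invariant. It is open, because the complement of $\cQ$ in the projective space of pairs is closed.

\begin{lemma}\label{tangent}
The map $\ev$ is a closed embedding of $\cQ$ in $\Omega$, and $\Sigma\cap\Omega$ corresponds to the pairs of rank one. At such a pair $\Sigma$ is smooth of dimension $3k-2$. Put $(\zeta_i,\xi_i)=(l(p_i),q(p_i))$ and use the coordinates $\zeta_i\dot\xi_i-\xi_i\dot\zeta_i$ on tangent vectors. Then the tangent space of $\Sigma$ consists of the values at the $p_i$ of the cubics in $W^2V^*$.
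\end{lemma}

\begin{proof}
Let $u=\ev(l,q)$, and let $(l_1,q_1)$ satisfy $N/4$ of the equations. The cubic $lq_1-l_1q$ vanishes at more than $h_3$ points, so it is zero and the pairs are proportional. Hence $u\in\Omega$. Thus $\ev(\cQ)$ is the closed subset of $\Omega$ where all $N$ equations have a nonzero solution. The solution space there has dimension one, and it defines a morphism inverse to $\ev$.

The pairs of rank one are closed in $\cQ$. They form an open subset of an orbit of $V^*\rtimes GL(V)$, so they form a smooth variety. Varying $q=ly+l'^2$ gives
\[
l\dot q-q\dot l=l^2\dot y+2ll'\dot l'-l'^2\dot l .
\]
These cubics fill $W^2V^*$, which has dimension $4+3(k-2)=3k-2$.
\end{proof}

\begin{lemma}\label{separate}
Let $(l_1,q_1)\in\cQ$, and let $w\in\PP(V)$ be neither one of the $p_i$ nor a common zero of $l_1$ and $q_1$. Then some $\Phi\in\cR(D_0)$ is nonzero at $\ev(l_1,q_1)$ and vanishes at $\ev(l,q)$ whenever $l(w)=q(w)=0$.
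\end{lemma}

\begin{proof}
The points $p_1,\dots,p_N,w$ impose independent conditions in degree $e_0-1$, so their ideal sheaf is generated in degree $e_0$. Take $k-2$ general forms of degree $e_0$ through them. They cut out a smooth connected curve $C$ of degree $N/3$ that misses $\{l_1=q_1=0\}$.

Let $F$ be a general line bundle on $C$ with $\chi(F(-1))=0$. Neither $F(-1)$ nor $F(2)(-\sum p_i)$ has any cohomology. Hence $h^0(F)=N/3$ and $h^0(F(1))=2N/3$. As in \eqref{det}, the determinant $\Phi$ of $(g,f)\mapsto(\zeta_if(p_i)-\xi_ig(p_i))_i$ lies in $\cR(D_0)$.

If $(g,f)$ is in the kernel at $\ev(l_1,q_1)$, then $l_1f-q_1g\in H^0(F(2)(-\sum p_i))=0$. So $(g,f)$ is $(l_1,q_1)$ times a section of $F(-1)$, and it is zero. If $l(w)=q(w)=0$, then $(l,q)$ times a nonzero section of $F(-1)(w)$ is in the kernel at $\ev(l,q)$.
\end{proof}

\begin{prop}\label{block}
For every rational $\eta>0$ there is an integer $\kappa>0$, depending only on $k$ and $\eta$, such that $D^*=(\frac13;0^N)+\kappa D_0$ satisfies
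\[
\ord_u\|D^*\|\le(1+\eta)\,c(u)
\]
for every arc $u$ such that $\bar u$ is the image of a good pair over $K$.
\end{prop}

\begin{proof}
We work on the smooth projective variety $\mathcal X=\mathcal X_1$. We write $\Omega,\cQ,\Sigma$ also for the quotients by $G$ of their intersections with $U_1$.

\emph{Step 1: the fibres of $|rD_0|$.} Let $A$ be ample on $\mathcal X$, and put $D=D_0-\epsilon A$ for a small rational $\epsilon>0$. This class is admissible. Every $u\in\Omega$ is $D$-balanced, since otherwise a pair $(0,q)$ or $(l,ly)$ would satisfy $N/4$ of the equations.

If $u\in\Omega\setminus\cQ$, we claim that $\cE_u$ is semistable. In Lemma \ref{subsheaf}, case (a) is impossible because $\nu(D)$ is close to $0$. In case (b), the pair lies in $\cQ$ by the definition of $\Omega$. Thus $I=\emptyset$ and $J\ne\emptyset$, which gives $\beta\le\nu(D)-\min m_i<0$. This proves the claim.

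By Proposition \ref{theta} with $s=0$ and by noetherianity, $|rD|$ has no base point on $\Omega\setminus\cQ$ for sufficiently divisible $r$. Choose such an $r$ with $r\epsilon A$ very ample. The map $\pi$ given by $|rD_0|$ is then defined and injective on $\Omega\setminus\cQ$. By Lemma \ref{separate} it is also defined on $\cQ$, where it separates pairs with different zero sets.

A pair of rank at least two is determined up to $G$ by its zero set. The pairs whose zero set is that of a pencil $W$ are the pairs of rank one with pencil $W$. Consequently, an irreducible subvariety of $\Omega$ of positive dimension on which $\pi$ is constant consists of pairs of rank one with a fixed pencil.

Fix a good pair over $\C$. If its rank is at least two, let $\Gamma$ be its image point in $\mathcal X$. Otherwise all pairs of rank one with the same pencil $W$ belong to $\cQ$ and map to $U_1$. Let $\Gamma\subseteq\Omega$ be their image. It is isomorphic to $\PP(W)$ by $(l,q)\mapsto[l]$.

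\emph{Step 2: degrees on $\Gamma\cong\PP^1$.} Modulo $V^*$, a pair with pencil $W$ consists of nonzero vectors in the lines $\C l$ and $(W/\C l)^{\otimes2}$. These lines are the fibres of $\cO_\Gamma(-1)$ and $\cO_\Gamma(2)$. So invariant functions of degree $i$ in $l$ and $i'$ in $q$ are sections of $\cO_\Gamma(i-2i')$. In particular, any class has degree $(S-d)-2d=-\nu$ on $\Gamma$.

The tangent coordinates in Lemma \ref{tangent} are $V^*$-invariant and have degree one in each of $l$ and $q$. In these coordinates the tangent space of $\Sigma$ depends only on $W$. A basis of the linear forms that vanish on it therefore trivializes the conormal bundle of $\Sigma$ along $\Gamma$, twisted by $\cO_\Gamma(-1)$. So this conormal bundle is a direct sum of copies of $\cO_\Gamma(1)$.

\emph{Step 3: sections.} Let $\mathcal X'\to\mathcal X$ be the blow-up of the product of the ideal of $\Sigma$ and the base ideal of $|rD_0|$. Let $\Sigma'$ be the Cartier divisor defined by the ideal of $\Sigma$. Over $\Omega$ this is the blow-up of the smooth variety $\Sigma$, and $\pi$ is a morphism on all of $\mathcal X'$. By Steps 1 and 2, the preimage $\Gamma'$ of $\Gamma$ is a connected component of a fibre of $\pi$.

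Consider $A'=(\frac13;0^N)-(1+\eta)\Sigma'$. Either $\Gamma'$ is a point, or by Step 2 it is the product of $\Gamma$ with a projective space, on which $A'$ has bidegree
\[
(-1,0)+(1+\eta)(1,1)=(\eta,1+\eta).
\]
Thus $A'$ is ample on $\Gamma'$. So it is relatively ample near this fibre of the Stein factorization of $\pi$. By Serre's theorem, for large $\kappa$ some multiple of $A'+\kappa D_0$ has no base point on $\Gamma'$.

Let $O_\kappa\subseteq\Omega$ be the open set over which $A'+\kappa D_0$ has no stable base point. These sets increase with $\kappa$, so they stabilize. Hence one $O_\kappa$ contains the images of all good pairs over $\C$. As the good pairs form a constructible set, it contains the images of those over $K$ too.

An arc as in the statement with $c(u)<\infty$ lifts to $\mathcal X'$ and meets $\Sigma'$ with order $c(u)$. A section of $r'(A'+\kappa D_0)$ that does not vanish at its closed point gives an element of $\cR(r'D^*)$ of order $r'(1+\eta)c(u)$. Finally, any two choices of $(p_1,\dots,p_N)$ differ by a field automorphism of $\C$, so the same $\kappa$ works for all of them.
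\end{proof}

\section{Injectivity for ideals generated by $n+k$ powers}

We now verify the hypothesis of Proposition \ref{criterion}.

\begin{notation}
Let $k\ge3$.
\begin{enumerate}[itemsep=4pt]
\item Put $\gamma=h_3$. Take $\kappa$ and $D^*$ from Proposition \ref{block} with $\eta=1/(2\gamma)$, and let $M=\gamma\kappa+1$. These data depend only on $k$, and $\nu(D^*)=1$.
\item $N=n+k$ is large, $m=a-1\ge1$, $a\le d\le T(n,a)$, and $D'=(d+n;(m+2)^N)$.
\end{enumerate}
\end{notation}

The inequality $3d\le(N-k+2)m+1$ gives
\begin{equation}\label{nu}
\nu(D')\le N-3k+1-(k-2)m,\qquad d+n\le\tfrac13N(m+3)\le\tfrac49N(m+2).
\end{equation}
So $D'$ is admissible. With $\tau$ as in Proposition \ref{criterion}, every point of $U_\tau$ is $D'$-balanced.

\begin{lemma}\label{step}
Let $D$ be admissible, with $m+1\le m_i\le m+2$ and $\nu(D)=\nu(D')-\theta$ for some $\theta\ge0$. Let $u$ be divisorial and let $\bar u$ be $D$-balanced. For a step of the process for $(u,D)$, put $\Delta_\sigma=n_\sigma-\dim\Psi_\sigma-\beta_\sigma$. If $j_\sigma\ge2$, then $\Delta_\sigma\ge\gamma+1$. If $j_\sigma=1$, put $x=|J\setminus I|$ and $b=|I\setminus J|$, with $I,J$ as in Lemma \ref{subsheaf}. Then
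\begin{align}
\Delta_\sigma&\ge\theta+x+1+(k-2-|I|)+(3k-2-2b-\dim\Psi_\sigma)\label{sharp}\\
&\ge\theta+x+1-\gamma.\label{crude}
\end{align}
\end{lemma}

\begin{proof}
If $j_\sigma\ge2$, combine Lemma \ref{subsheaf}(a) with $\nu(D)\le N$ and $m_i\ge2$. This gives $\Delta_\sigma\ge N/10-h_{11}\ge\gamma+1$.

If $j_\sigma=1$, then $n_\sigma=N-x-|I|+b$, and Lemma \ref{subsheaf}(b) gives
\[
\beta_\sigma\le\nu(D')-\theta+(m+2)b-2x .
\]
Now \eqref{sharp} follows from \eqref{nu} and $(k-2-b)m\ge k-2-b$. For \eqref{crude}, use $|I|\le k-1$, $b\le k-2$ and $\dim\Psi_\sigma\le h_3$.
\end{proof}

\begin{prop}\label{estimate}
Every divisorial arc $u$ in $U_\tau$ satisfies $\length\cC\ge(1+\frac1{4N})\ord_u\|D'\|$.
\end{prop}

\begin{proof}
Run the process for $(u,D')$. If every step has $\Delta_\sigma\ge1$, then $\beta_\sigma\le N$ for all $\sigma$, and the assertion follows from Propositions \ref{theta} and \ref{jacobian}(c).

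Otherwise, by Lemma \ref{step}, some step has $j_\sigma=1$ and $x<\gamma$. Let $(l,q)$ be its pair. For all but at most $\gamma+k$ indices we have
\begin{equation}\label{follow}
l(p_i)\ne0\quad\text{and}\quad\bar u_i=q(p_i)/l(p_i).
\end{equation}
Since $\beta_\sigma>0$, we also have $3(d+n)>(N-k+2)(m+2)$.

\emph{Step 1: splitting $D'$.} Each hyperplane contains fewer than $k$ of the $p_i$. As $N$ is large, we can choose $2M$ disjoint blocks of $N_0$ indices satisfying \eqref{follow}, such that $(l,q)$ is good for each block. Let $c_1\le\dots\le c_{2M}$ be the numbers $c(u)$ for these blocks, and put $c=c_M$. They are finite, because the $u_i$ are algebraically independent over $\C$.

Let $D_2$ be the sum of the classes $\frac\gamma MD^*$ on the first $M$ blocks, extended by $m_i=0$ elsewhere. Then $\nu(D_2)=\gamma$, and Proposition \ref{block} gives
\begin{equation}\label{D2}
\ord_u\|D_2\|\le(\gamma+\tfrac12)c .
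\end{equation}
The entries $m_i$ of $D_2$ lie in $[0,1]$, and its values of $d$ and $S$ are bounded in terms of $k$. So the ratio $d/S$ for $D_1=D'-D_2$ lies between $\frac15$ and $\frac9{20}$, and $D_1$ is admissible.

By \eqref{follow}, $\bar u$ has at most $\gamma+k$ infinite coordinates, and it agrees with any linear form in at most $\gamma+k+h_2$ coordinates. Hence $\bar u$ is $D_1$-balanced.

From now on we use the process for $(u,D_1)$, say with $s$ steps. Lemma \ref{step} applies with $\theta=\gamma$ and gives $\Delta_\sigma\ge1$ for every step. If $j_\sigma=1$, the pair at that step is proportional to $(l,q)$. Indeed, the cubic $lf_\sigma-qg_\sigma$ vanishes at $N/4-\gamma-k\ge h_3$ or more of the points.

\emph{Step 2: $\Delta_\sigma\ge\gamma+1$ for $\sigma\le\min(c,s)$.} We may assume $j_\sigma=1$. Since $c\ge1$, the pair has rank one by Lemma \ref{tangent}. Let $W$ be its pencil. The points indexed by $I$ lie in the subspace $W^\perp$ of dimension $k-2$. So $|I|\le k-2$, and these points are linearly independent.

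If each of the last $M$ blocks contains an unmatched index, then $x\ge M>\gamma$ and \eqref{crude} suffices. Otherwise take one of these blocks in which all indices are matched. Let $\psi\in\Psi_\sigma$, with $\partial$ as in Proposition \ref{jacobian}(b). For every equation $\Phi$ of the variety $\Sigma$ of this block, $t^\sigma$ divides $\Phi(u)$. Therefore
\[
0\equiv\partial\big(\Phi(u)\big)\equiv t^{\sigma-1}\sum_i\frac{\partial\Phi}{\partial u_i}(\bar u)\,\psi(p_i)\pmod{t^\sigma}.
\]
So the vector $(\psi(p_i))$ is tangent to $\Sigma$. By Lemma \ref{tangent}, the cubic $l^2\psi$ agrees on the block with a member of $W^2V^*$. Since $N_0\ge h_3$, it belongs to $W^2V^*$.

A cubic in $W^2V^*$ has a quadratic term in $W^2$ at each $p_i$ with $i\in I$. These terms can be prescribed arbitrarily, because the points are linearly independent. For each of the $b$ matched indices in $I$, the section $\psi$ is constant on $E_i$, by Lemma \ref{subsheaf}(b) and Proposition \ref{jacobian}(b). So the quadratic term of $l^2\psi$ there is a multiple of $l^2$, which imposes two conditions. Hence $\dim\Psi_\sigma\le3k-2-2b$, and \eqref{sharp} gives $\Delta_\sigma\ge\gamma+1$.

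\emph{Step 3: conclusion.} Suppose $c>s$. In each of the last $M$ blocks, choose an equation of $\Sigma$ with nonzero differential at $\bar u$. These equations involve disjoint sets of variables and vanish to order at least $c$ along $u$. Their differentials define a surjection $\cC\to(\Lambda/t^c)^M$, so
\[
\length(t^s\cC)\ge M(c-s)\ge(\gamma+1)(c-s).
\]
Combining this with Proposition \ref{jacobian}(c) and the bounds on $\Delta_\sigma$, we find, whether or not $c>s$, that
\[
\length\cC\ge\textstyle\sum\beta_\sigma+\gamma c+\max(c,s).
\]
On the other hand, Proposition \ref{theta} and \eqref{D2} give
\[
\ord_u\|D'\|\le\textstyle\sum\beta_\sigma+(\gamma+\tfrac12)c\le2N\max(c,s).
\]
Thus $\length\cC-\ord_u\|D'\|\ge\frac12\max(c,s)\ge\frac1{4N}\ord_u\|D'\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{koszul}]
There is nothing to prove for $d<a$. For $k\ge3$, combine Propositions \ref{criterion} and \ref{estimate}. The case $k=2$ follows from $k=3$ by Observation \ref{les}.
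\end{proof}

\begin{theorem}\label{injective}
Let $k\ge1$, let $n$ be large, and let $a\ge2$. Multiplication by a general linear form $L$ on $P_n/I_{n,k,a}$ is injective into all degrees $d\le T(n-1,a)$.
\end{theorem}

\begin{proof}
The homology $H_1(\ell_1^a,\dots,\ell_{n+k}^a,L)$ equals the first Koszul homology of $(n-1)+(k+1)$ general powers in $P_n/(L)\cong P_{n-1}$. Apply Theorem \ref{koszul} and Observation \ref{les}.
\end{proof}

\begin{corollary}\label{froberg}
Let $k\ge2$, let $n$ be large, and let $a\ge2$. Through degree $T(n,a)$, the Hilbert series of $P_n/I_{n,k,a}$ agrees with $(1-t^a)^{n+k}/(1-t)^n$. Fr\"oberg's conjecture for $n+k$ general forms of degree $a$ holds through the same degree.
\end{corollary}

\begin{proof}
By Theorem \ref{koszul} and Observation \ref{les}, each generator acts injectively modulo the preceding ones in these degrees. This gives the series, and its coefficients in this range are positive by Lemma \ref{nonzero}. The vanishing of $H_1$ in finitely many degrees is an open condition on the forms, so the same argument applies to general forms.
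\end{proof}

\section{Failure of injectivity in the next degree}

It remains to prove the last sentence of Theorem \ref{main}. The syzygy that we need was found in \cite[Section 3]{BL26}, and for squares in \cite[Section 5]{BSV}. We include a short construction by residues.

\begin{lemma}\label{syzygy}
Let $n\ge4$, $a\ge2$ and $d=T(n,a)+1$. Then multiplication by $\ell_{n+2}^a$ on $P_n/I_{n,1,a}$ is not injective into degree $d$. In particular $H_1(\ell_1^a,\dots,\ell_{n+2}^a)_d\ne0$.
\end{lemma}

\begin{proof}
Put $N=n+2$ and $m=a-1$, so that $Nm+2\le3d\le Nm+4$ and $d\ge a$. After scaling the forms, their linear relations are $\sum\ell_i=\sum z_i\ell_i=0$ with distinct $z_i\in\C$. Then $\omega(z)=\sum\ell_i/(z-z_i)$ is $O(z^{-3})$ at infinity. So the residues of
\[
\omega(z)^d\prod_i(z-z_i)^m\,dz
\]
at the $z_i$ add up to zero. The residue at $z_i$ is divisible by $\ell_i^a$. Write the one at $z_N$ as $\ell_N^aQ$; then $\ell_N^aQ\in I_{n,1,a}$. Modulo $\ell_N$, the form $Q$ is a nonzero scalar multiple of $\big(\sum_{i<N}\ell_i/(z_N-z_i)\big)^{d-a}$.

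To see that $Q\notin I_{n,1,a}+(\ell_N)$, it suffices to find an element of $\cR(d-a;m,\dots,m,0)$ that is nonzero at $u_i=1/(z_N-z_i)$, $i<N$. The second divided difference of $u$ on three of the nodes $z_i$ is an invariant linear form. Its value at this point is the product of the three numbers $1/(z_N-z_i)$.

Run cyclically through $1,\dots,N-1$ to form $d-a$ consecutive triples, and multiply their divided differences. Since $3(d-a)\le(N-1)m$, each index is used at most $m$ times. The last assertion follows from \eqref{sequence}.
\end{proof}

\begin{theorem}\label{failure}
Let $k\ge1$, let $n$ be large, $a\ge2$ and $d=T(n-1,a)+1$. Then multiplication by a general linear form $L$ on $P_n/I_{n,k,a}$ into degree $d$ is neither injective nor surjective.
\end{theorem}

\begin{proof}
The cokernel is $(P_{n-1}/I_{n-1,k+1,a})_d$, which is nonzero by Lemma \ref{nonzero}.

Take all the forms with algebraically independent coefficients. Lemma \ref{syzygy} in $n-1$ variables gives $H_1(\ell_1^a,\dots,\ell_{n+1}^a,L)_d\ne0$. As in \eqref{tor}, $H_1(\ell_1^a,\dots,\ell_{n+1}^a)_d$ is the kernel of multiplication by a general linear form into degree $d$ on $\C[X_1,\dots,X_{n+1}]/(X_i^a)$. It vanishes by \cite{St}, because $2d\le(n+1)(a-1)+1$. By \eqref{sequence}, $L$ kills a nonzero $Q\in(P_n/I_{n,1,a})_{d-1}$. We choose $Q$ over the field generated by the coefficients of $\ell_1,\dots,\ell_{n+1},L$.

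We show that $Q$ stays nonzero as the other generators are added. Suppose that $1\le j<k$, that $Q\ne0$ in $R=P_n/I_{n,j,a}$, and that $Q\in\ell^aR$, where $\ell=\ell_{n+j+1}=\sum s_ix_i$. Write $Q=\ell^rQ'$ with $r\ge a$ maximal. The derivations $\partial/\partial s_i$ act on $R$ through the coefficients and kill $Q$. Hence
\[
\ell^{r-1}\big(rx_iQ'+\ell\,\partial Q'/\partial s_i\big)=0 .
\]
By Theorem \ref{injective}, $\ell$ acts injectively on $R$ into degrees at most $d-1$. So $x_iQ'\in\ell R$ for all $i$, and $Q'$ is a nonzero socle element of degree $d-1-r$ in $R/\ell R\cong P_{n-1}/I_{n-1,j+1,a}$. But
\[
3(d-r)\le(n+1)(a-1)+4-3a\le n(a-1)+1 ,
\]
so this contradicts Theorem \ref{injective} in $n-1$ variables.
\end{proof}

Theorems \ref{injective} and \ref{failure} together prove Theorem \ref{main}.

\begin{corollary}
Let $k\ge2$, let $n$ be large, and let $a\ge2$. The first degree in which the Hilbert function of $P_n/I_{n,k,a}$ differs from Fr\"oberg's prediction is $T(n,a)+1$.
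\end{corollary}

\begin{proof}
There is no earlier difference, by Corollary \ref{froberg}. Add the generators one at a time. In degree $T(n,a)+1$, the dimension exceeds the coefficient of $(1-t^a)^{n+k}/(1-t)^n$ by the sum of the dimensions of the kernels of the successive multiplications. This sum is positive by Lemma \ref{syzygy}, so the dimension also exceeds the coefficient before truncation. It is positive by Lemma \ref{nonzero}, so it differs from the truncated prediction as well.
\end{proof}

\end{document}
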